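\documentclass{elsarticle}

\usepackage{amsfonts, amsmath, amssymb, latexsym}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newproof{proof}{Proof}
\newproof{pftwo}{Proof of Theorem \ref{reduction}}
\newproof{pfone}{Proof of Theorem \ref{main}}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Extremal Graphs Without 4-Cycles Outside the Classical Polarity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCuaig conjectured that every extremal $C_4$-free graph is a subgraph of a polarity graph. We give a set of integers $n$ of density $1/4$ for which no extremal graph on $n$ vertices lies in a polarity graph of a Desarguesian plane of any order, or of an arbitrary plane of order at most $n-n^{4/5}$.
\end{abstract}

\maketitle

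Let $n$ be a positive integer. We write $ex(n,C_4)$ for the maximum number of edges in a graph on $n$ vertices with no cycle of length 4, and $EX(n,C_4)$ for the set of graphs attaining this maximum. The members of $EX(n,C_4)$ are called \emph{extremal}.

The size of these graphs has been known asymptotically since the 1960s. Reiman \cite{R} proved that $ex(n,C_4)\leq \frac n4(1+\sqrt{4n-3})$, and the constructions of Brown \cite{Br} and of Erd\H{o}s, R\'enyi and S\'os \cite{ERS} then gave $ex(n,C_4)=(\frac12+o(1))n^{3/2}$. Much less is known about their structure, and nearly all of it concerns the following family.

Let $\Pi$ be a projective plane of order $q$. A \emph{polarity} of $\Pi$ is an incidence-preserving involution $\phi$ which exchanges points and lines. Its \emph{polarity graph} has the points of $\Pi$ as vertices, and joins distinct points $x,y$ when $x\in\phi(y)$. This graph is $C_4$-free, and we call $q$ its \emph{order}. A point $x$ with $x\in\phi(x)$ is \emph{absolute}; it has degree $q$, while every other point has degree $q+1$. The polarity is \emph{orthogonal} if it has exactly $q+1$ absolute points. We call a polarity graph \emph{classical} if $\Pi$ is the Desarguesian plane $PG(2,F)$ over a finite field $F$. Thus the Erd\H{o}s--R\'enyi graphs and the unitary polarity graphs are classical.

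F\"uredi \cite{F1,F2} showed that for prime powers $q>13$ the orthogonal polarity graphs of order $q$ are extremal on $q^2+q+1$ vertices. Firke, Kosek, Nash and Williford \cite{FKNW} showed that for $q$ a power of 2 such a graph remains extremal when an absolute point is deleted. Further deletions give the lower bounds in \cite{A,TT}. More recently, He, Ma and Yang \cite{HMY} proved a stability theorem for even $q$, and Ma and Yang \cite{MY} improved Reiman's bound on both sides of $q^2+q+1$.

The general question behind these results is whether all extremal graphs arise in this way. In 1985 McCuaig conjectured that they do: every extremal graph should be a subgraph of some polarity graph (see \cite{FS}). Tait and Timmons \cite{TT} record the conjecture as open, in the stronger form asking for an induced subgraph of an orthogonal polarity graph. The survey \cite{FS} expresses doubt, and suggests $n=q^2+q+2$ as a place where it may fail. We will prove the following theorem, which covers these values of $n$ and a positive proportion of all others.

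\begin{theorem}\label{main}
There is a set $\mathcal N$ of positive integers, of density $1/4$, such that for $n\in\mathcal N$ no graph in $EX(n,C_4)$ is a subgraph of
\begin{enumerate}
\item[(i)] a classical polarity graph of any order, or
\item[(ii)] any polarity graph of order at most $n-n^{4/5}$.
\end{enumerate}
The set $\mathcal N$ contains $q^2+q+1+r$ whenever $q$ is a sufficiently large prime power and $1\leq r\leq \frac q2-2q^{3/5}$.
\end{theorem}

No assumption is made about which projective planes exist, and we do not need to know $ex(n,C_4)$. Note that the orders one would naturally use for a graph on $n$ vertices are close to $\sqrt n$. Orders close to $n$ are different in kind, since a plane of order $q^2$ may have a subplane of order $q$. For classical graphs we show that subplanes are the only new phenomenon.

\begin{theorem}\label{reduction}
Let $\varepsilon>0$ and let $n$ be sufficiently large. If $G\in EX(n,C_4)$ is a subgraph of a classical polarity graph, then $G$ is an induced subgraph of a classical polarity graph of order at most $(1+\varepsilon)\sqrt n$.
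\end{theorem}

We do not settle the reading of the conjecture which allows non-Desarguesian planes of order greater than $n-n^{4/5}$. It was recently proved that every finite partial plane embeds in a finite projective plane \cite{EEW}. In particular the vertices and neighborhoods of any $C_4$-free graph can be realized as points and lines of some finite plane. So the remaining case cannot be refuted by an argument which, like our estimates, uses only incidences.

We now fix some notation. We write $N_q=q^2+q+1$, and $e(G)$ for the number of edges of $G$. We let $\mathcal Q$ be the set of orders of finite projective planes which have a polarity; it contains every prime power. The group of maps $x\mapsto mx+c$ with $m,c\in F$ and $m\neq0$ is denoted by $\Aff(F)$.

The proof has two parts. We first exclude the planes in (ii) by an eigenvalue estimate, which Tait and Timmons \cite{TT} used in the opposite direction. We then prove Theorem \ref{reduction} by viewing lines as elements of $\Aff(F)$, an idea of Elekes \cite{E}, and applying a small doubling argument of the kind introduced by Freiman \cite{Fr}. The principle that many incidences force a subfield is familiar from the sum-product theorem of Bourgain, Katz and Tao \cite{BKT}. We need a sharp form of it for almost extremal configurations, and prove this directly.

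\begin{lemma}\label{mixing}
Let $S$ be a set of $n$ vertices in a polarity graph of order $q$. If $S$ spans $e$ edges and contains $\alpha$ absolute points, then
$$\left|2e+\alpha-\frac{(q+1)n^2}{N_q}\right|\leq \sqrt q\; n\left(1-\frac n{N_q}\right).$$
\end{lemma}

\begin{proof}
Let $M$ be the adjacency matrix with a 1 added on the diagonal at each absolute point. Then $M$ is symmetric, its rows sum to $q+1$, and $M^2=qI+J$. Hence its eigenvalues orthogonal to the all-ones vector $\mathbf 1$ are $\pm\sqrt q$. Write the characteristic vector of $S$ as $x=\frac n{N_q}\mathbf 1+y$, so that $y\perp\mathbf 1$ and $\|y\|^2=n(1-n/N_q)$. The result follows from $2e+\alpha=x^TMx=(q+1)n^2/N_q+y^TMy$.
\end{proof}

\begin{corollary}\label{bounds}
Let $\Gamma$ be a polarity graph of order $q$. Then $2e(\Gamma)\geq (q+1)N_q-4q^{3/2}$, and a subgraph of $\Gamma$ on $n$ vertices has average degree at most
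$$\frac nq+\sqrt q\left(1-\frac n{N_q}\right).$$
\end{corollary}

\begin{proof}
The second statement follows from Lemma \ref{mixing} and $(q+1)/N_q<1/q$. For the first, let $\alpha$ be the number of absolute points, so that $2e(\Gamma)=(q+1)N_q-\alpha$. No two absolute points are adjacent, as their polar lines would then have two points in common. Applying Lemma \ref{mixing} to the set of absolute points gives $\alpha\geq (q+1)\alpha^2/N_q-\sqrt q\,\alpha$. Therefore $\alpha\leq(\sqrt q+1)(q+1)\leq 4q^{3/2}$.
\end{proof}

We use this to compare the polarity graphs on either side of $n$. The next lemma says that for the first quarter of the way from one to the next, it is better to add isolated vertices to the smaller graph than to delete vertices from a larger one.

\begin{lemma}\label{interval}
Let $a<b$ be consecutive elements of $\mathcal Q$, with $a$ sufficiently large, and let $n=N_a+r$, where
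\begin{equation}\label{range}
1\leq r\leq \tfrac12\,a(b-a)\left(1-4a^{-2/5}\right).
\end{equation}
Then every subgraph on $n$ vertices of a polarity graph of order at most $n-n^{4/5}$ has fewer than $ex(n,C_4)$ edges.
\end{lemma}

\begin{proof}
Put $g=b-a$. Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$, so $g=O(a^{0.525})$. Let $d=2\,ex(n,C_4)/n$. Adding $r$ isolated vertices to a polarity graph of order $a$, and using Corollary \ref{bounds} together with $(a+1)/n<1/a$, we get
\begin{equation}\label{lower}
d\geq \frac{(a+1)(n-r)-4a^{3/2}}{n}\geq a+1-\frac ra-4a^{-1/2}.
\end{equation}

Now let $G$ be a subgraph on $n$ vertices of a polarity graph of order $q\leq n-n^{4/5}$, and let $d'$ be its average degree. We must show $d'<d$. Since $N_q\geq n>N_a$, we have $q=a+h$ with $h\geq g$. For every real $x\geq a+1$ we have
\begin{equation}\label{quot}
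\frac nx=\frac{a^2}x+\frac{a+1+r}{x}\leq a+1+\frac ra-\frac{a(x-a)}{x}.
\end{equation}

Suppose first that $h\leq a^{3/5}$. Then $a/q\geq 1-a^{-2/5}$, and
$$\sqrt q\left(1-\frac n{N_q}\right)\leq \sqrt q\;\frac{h(q+a+1)}{N_q}\leq\frac{2h}{\sqrt q}\leq 2ha^{-2/5}.$$
Corollary \ref{bounds} and (\ref{quot}) give $d'\leq a+1+r/a-g(1-3a^{-2/5})$. Using (\ref{lower}) and then (\ref{range}), we obtain
$$d-d'\geq g\left(1-3a^{-2/5}\right)-\frac{2r}a-4a^{-1/2}\geq ga^{-2/5}-4a^{-1/2}>0.$$

Suppose instead that $h>a^{3/5}$. By Corollary \ref{bounds} we have $d'\leq f(q)$, where $f(x)=n/x+\sqrt x$. This function first decreases and then increases, so its maximum on the interval $[a+a^{3/5},\,n-n^{4/5}]$ is attained at an endpoint. Since $r/a\leq g=o(a^{3/5})$, inequality (\ref{quot}) shows that
$$f(a+a^{3/5})\leq a-(1-o(1))a^{3/5}.$$
Since $a\leq\sqrt n\leq b+1$, we also have
$$f(n-n^{4/5})\leq 2+\sqrt n-\tfrac12n^{3/10}\leq a-\left(\tfrac12-o(1)\right)a^{3/5}.$$
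On the other hand $d\geq a-o(a^{3/5})$ by (\ref{lower}). So $d'<d$ in this case as well.
\end{proof}

We now turn to Desarguesian planes of unrestricted order. In the next two lemmas and in Theorem \ref{subplane} we consider a sequence of configurations with $n\to\infty$, in which the finite field $F$ may vary with $n$, and we put $k=\sqrt n$. Estimates for the members of a set are uniform over that set. We will use the following form of averaging several times.

\begin{quote}
$(*)$ If at most $n$ nonnegative numbers, each at most $(1+o(1))k$, have sum at least $(1-o(1))nk$, then $(1-o(1))n$ of them are $(1+o(1))k$.
\end{quote}

\begin{lemma}\label{grid}
Let $P$ be a set of $n$ points and $L$ a set of $n$ lines of $PG(2,F)$, with at least $(1-o(1))nk$ incidences. Then there are affine coordinates, a set $A\subseteq F$ of size $(1+o(1))k$, and a set $\mathcal L\subseteq L$ of size $(1-o(1))n$, such that:
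\begin{enumerate}
\item[(a)] each line of $\mathcal L$ has an equation $y=g(x)$, where $g\in\Aff(F)$ and $|g(A)\sd A|=o(k)$;
\item[(b)] all but $o(n)$ points of $P$ lie on at least two lines of $\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the number of incidences. Let $d(\ell)$ be the number of points of $P$ on a line $\ell\in L$, and $d(p)$ the number of lines of $L$ through a point $p\in P$. Two points lie on only one line, so $\sum_\ell d(\ell)^2\leq n^2+I$, and hence
$$\sum_{\ell\in L}(d(\ell)-k)^2\leq 2n^2-(2k-1)I=o(n^2).$$
The same holds for points. Choose a positive $\eta=o(1)$ such that both sums are at most $\eta^3n^2$. Call a point or line \emph{good} if its value of $d$ is within $\eta k$ of $k$. At most $\eta n$ lines are not good, and the number of incidences on these lines is at most
$$\eta nk+\frac1{\eta k}\sum_{\ell\in L}(d(\ell)-k)^2\leq 2\eta nk.$$
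Arguing in the same way for points, we find $(1-o(1))nk$ incidences between good points and good lines.

By $(*)$ there are two good points $p_1,p_2$, each on $(1+o(1))k$ good lines. The good lines through $p_i$ meet only in $p_i$, so they cover all but $o(n)$ points of $P$. Choose coordinates in which $p_1$ and $p_2$ are the points at infinity of the vertical and horizontal lines. Let $A$ be the set of $\alpha$ for which $x=\alpha$ is a good line, and $B$ the set of $\beta$ for which $y=\beta$ is a good line. Both sets have size $(1+o(1))k$. The line $p_1p_2$, if good, has only $O(k)$ points of $P$, so all but $o(n)$ points of $P$ lie in $A\times B$.

The good points outside $A\times B$ account for $o(nk)$ incidences. By $(*)$, there are $(1-o(1))n$ good lines which each contain $(1+o(1))k$ good points of $A\times B$. Discard the $O(k)$ such lines through $p_1$ or $p_2$, and let $\mathcal L$ consist of the rest. Each line of $\mathcal L$ has an equation $y=g(x)$ with $g\in\Aff(F)$ and $|g(A)\sd B|=o(k)$. Fix one of these maps, $g_0$, and replace the coordinate $y$ by $g_0^{-1}(y)$. Then $g$ is replaced by $g_0^{-1}g$, and
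$$|g_0^{-1}g(A)\sd A|=|g(A)\sd g_0(A)|=o(k).$$
This proves (a). There are $(1-o(1))nk$ incidences between good points and lines of $\mathcal L$, so (b) follows from $(*)$.
\end{proof}

So we have about $|A|^2$ affine maps which almost preserve $A$. There is no room for many more, and this forces them to generate a small group.

\begin{lemma}\label{group}
Let $A\subseteq F$ have size $(1+o(1))k$. Let $\mathcal L\subseteq\Aff(F)$ have size $(1-o(1))n$, and suppose that $|g(A)\sd A|=o(k)$ for $g\in\mathcal L$. Then there is a subfield $K$ of $F$, of size $(1+o(1))k$, such that $\mathcal L$ is conjugate in $\Aff(F)$ to a subset of $\Aff(K)$.
\end{lemma}

\begin{proof}
For $t>0$ let $S_t$ be the set of $g\in\Aff(F)$ with $|g(A)\sd A|\leq t|A|$. Then $S_t^{-1}=S_t$ and $S_tS_u\subseteq S_{t+u}$. Choose a positive $\delta=o(1)$ with $\mathcal L\subseteq S_\delta$.

If $g\in S_{4\delta}$, the line $y=g(x)$ contains at least $(1-4\delta)|A|$ points of $A\times A$. Counting ordered pairs of points of $A\times A$ gives
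$$|S_{4\delta}|\leq(1+o(1))|A|^2=(1+o(1))n.$$
In particular $|S_{4\delta}|<2|S_\delta|$ for large $n$. Now let $g\in S_{3\delta}$. The sets $gS_\delta$ and $S_\delta$ both lie in $S_{4\delta}$, so they intersect, and therefore $g\in S_\delta S_\delta^{-1}\subseteq S_{2\delta}$. It follows that $S_{2\delta}S_\delta\subseteq S_{2\delta}$. Thus the group $H$ generated by $S_\delta$ is contained in $S_{2\delta}$. It contains $\mathcal L$, so $|H|=(1+o(1))n$.

Let $V$ be the additive group of those $c$ for which $x\mapsto x+c$ lies in $H$, and let $C$ be the multiplicative group of slopes of elements of $H$. Then $|H|=|V||C|$. We have
$$(1-2\delta)|A||V|\leq\sum_{c\in V}|(A+c)\cap A|\leq|A|^2,$$
so $|V|\leq(1+o(1))k$ and $|C|\geq(1-o(1))k$.

The group $C$ is cyclic and nontrivial. An element of $H$ whose slope generates $C$ has a fixed point. After conjugating by a translation, and moving $A$ by the same translation, we may assume that this point is 0. Then $H$ consists of the maps $x\mapsto mx+c$ with $m\in C$ and $c\in V$. We have
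$$(1-2\delta)|A||C|\leq\sum_{m\in C}|mA\cap A|\leq|A|^2+|C|,$$
so $|C|\leq(1+o(1))k$. Hence both $V$ and $C$ have size $(1+o(1))k$.

Let $K=\{m\in F: mV\subseteq V\}$. This is a subring of $F$, and so a subfield, and it contains $C$. Now $V$ is a nonzero vector space over $K$ with $|V|<|C|^2\leq|K|^2$, so it has dimension one. After conjugating by a scalar multiplication we have $V=K$ and $H\subseteq\Aff(K)$.
\end{proof}

Combining the last two lemmas, we can describe all almost extremal subgraphs of classical polarity graphs.

\begin{theorem}\label{subplane}
Let $G$ be a subgraph, with $n$ vertices and $(\frac12-o(1))n^{3/2}$ edges, of the graph of a polarity $\phi$ of $PG(2,F)$. Then all but $o(n)$ vertices of $G$ lie in a Desarguesian subplane of order $(1+o(1))\sqrt n$ which is mapped to itself by $\phi$.
\end{theorem}

\begin{proof}
Let $P$ be the vertex set of $G$ and let $L=\phi(P)$. Each edge of $G$ gives two incidences between $P$ and $L$, so Lemma \ref{grid} applies, and then Lemma \ref{group} applies to the resulting $A$ and $\mathcal L$. Conjugating in $\Aff(F)$ amounts to making the same affine change in both coordinates. So we may assume that every line of $\mathcal L$ belongs to the subplane $\Pi_0=PG(2,K)$, which has order $s=(1+o(1))k$. By part (b) of Lemma \ref{grid}, all but $o(n)$ points of $P$ lie in $\Pi_0$.

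The image $\Pi_1=\phi(\Pi_0)$ is also a subplane of order $s$. It contains the $(1-o(1))n$ points $\phi(\mathcal L)\subseteq P$. Hence the set $X$ of points common to $\Pi_0$ and $\Pi_1$ has size $(1-o(1))n$, which exceeds $2s+1$ for large $n$. Let $z$ be any point of $\Pi_0$. At least two of the $s+1$ lines of $\Pi_0$ through $z$ contain two or more points of $X\setminus\{z\}$, since otherwise $|X\setminus\{z\}|\leq 2s$. These two lines belong to $\Pi_1$, and so $z$ does too. As the two subplanes have the same order, they are equal.
\end{proof}

It remains to remove the $o(n)$ exceptional vertices when $G$ is extremal. Each of them has at most one neighbor in the subplane, and we show that one can always do better than this.

\begin{lemma}\label{join}
Let $G_1$ and $G_2$ be $C_4$-free graphs on disjoint sets $S$ and $T$, with $|T|=t\geq1$. Suppose that $G_1$ has maximum degree at most $D$, and that $|S|>t+1+(\sqrt t+2)D$. Then $t+1$ edges can be added between $S$ and $T$ without creating a $C_4$.
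\end{lemma}

\begin{proof}
The friendship theorem \cite{ERS} states that if every two vertices of a finite graph have exactly one common neighbor, then some vertex is adjacent to all the others. Since $|S|>D+1$, it follows that there are distinct $u,u'\in S$ with no common neighbor in $G_1$.

By Reiman's bound, every subgraph of $G_2$ has a vertex of degree at most $\sqrt t+1$. So we can order $T$ as $z_1,\ldots,z_t$ in such a way that each vertex has at most $\sqrt t+1$ earlier neighbors. Join $z_1$ to both $u$ and $u'$. For $i=2,\ldots,t$ in turn, join $z_i$ to a vertex of $S$ which has not yet been used, and which is not adjacent in $G_1$ to any vertex already joined to an earlier neighbor of $z_i$. At most $t+(\sqrt t+2)D$ vertices are excluded at each step, so this is possible.

A $C_4$ in the resulting graph would use two or four of the new edges. It cannot use four, because no vertex of $S$ is on two new edges. If it used two new edges with a common endpoint, these would be $z_1u$ and $z_1u'$, and then $u$ and $u'$ would have a common neighbor in $G_1$. If it used two disjoint new edges, their endpoints would be adjacent in both $G_1$ and $G_2$, which the construction prevents.
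\end{proof}

\begin{pftwo}
Suppose that for some $\varepsilon>0$ there are counterexamples $G$ with $n$ arbitrarily large. They have $(\frac12+o(1))n^{3/2}$ edges, so Theorem \ref{subplane} applies to them. Let $\Pi_0$ be the subplane it provides, of order $s=(1+o(1))\sqrt n$. Let $S$ be the set of vertices of $G$ in $\Pi_0$, let $T$ be the set of remaining vertices, and put $t=|T|=o(n)$.

If $z\in T$ is adjacent to $u\in S$, then $z$ lies on $\phi(u)$, which is a line of $\Pi_0$. A point on two lines of $\Pi_0$ belongs to $\Pi_0$. So $z$ has at most one neighbor in $S$, and $G$ has at most $t$ edges between $S$ and $T$.

The graph $G[S]$ has maximum degree at most $s+1$, and $t+1+(\sqrt t+2)(s+1)=o(n)$. If $t\geq1$, then Lemma \ref{join}, applied to $G[S]$ and $G[T]$, gives a $C_4$-free graph on $n$ vertices with more edges than $G$. Hence $T$ is empty for large $n$.

Thus $G$ is a subgraph of the polarity graph of $\Pi_0$, which is classical and has order at most $(1+\varepsilon)\sqrt n$. The subgraph induced there by the vertices of $G$ is $C_4$-free and contains $G$, so it equals $G$ by extremality. This is a contradiction.
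\end{pftwo}

With both ranges of orders now under control, we can prove the main theorem.

\begin{pfone}
Let $\mathcal N$ consist of the integers $N_a+r$, where $a<b$ are consecutive elements of $\mathcal Q$, $a$ exceeds a sufficiently large constant, and $r$ satisfies (\ref{range}). Let $n\in\mathcal N$ and $G\in EX(n,C_4)$. Lemma \ref{interval} excludes (ii). If (i) held, then by Theorem \ref{reduction} the graph $G$ would lie in a polarity graph of order at most $2\sqrt n\leq n-n^{4/5}$, which we have just excluded.

Since $b=(1+o(1))a$, the interval $(N_a,N_b]$ contains
$$(b-a)(a+b+1)=(2+o(1))\,a(b-a)$$
integers, of which $(\frac12+o(1))\,a(b-a)$ lie in $\mathcal N$. These intervals partition the large integers, and $N_b/N_a\to1$. Therefore $\mathcal N$ has density $1/4$. Finally, every prime power $q$ lies in $\mathcal Q$. Taking $a=q$ and using $b-a\geq1$, we see that (\ref{range}) holds whenever $1\leq r\leq\frac q2-2q^{3/5}$.
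\end{pfone}

\begin{thebibliography}{99}

\bibitem{A} M. Abreu, C. Balbuena, D. Labbate, Adjacency matrices of polarity graphs and of other $C_4$-free graphs of large size, Des. Codes Cryptogr. 55 (2010) 221--233.

\bibitem{BHP} R. C. Baker, G. Harman, J. Pintz, The difference between consecutive primes, II, Proc. London Math. Soc. 83 (2001) 532--562.

\bibitem{BKT} J. Bourgain, N. Katz, T. Tao, A sum-product estimate in finite fields, and applications, Geom. Funct. Anal. 14 (2004) 27--57.

\bibitem{Br} W. G. Brown, On graphs that do not contain a Thomsen graph, Canad. Math. Bull. 9 (1966) 281--285.

\bibitem{E} G. Elekes, On linear combinatorics I. Concurrency---an algebraic approach, Combinatorica 17 (1997) 447--458.

\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi, V. T. S\'os, On a problem of graph theory, Studia Sci. Math. Hungar. 1 (1966) 215--235.

\bibitem{FKNW} F. A. Firke, P. M. Kosek, E. D. Nash, J. Williford, Extremal graphs without 4-cycles, J. Combin. Theory Ser. B 103 (2013) 327--336.

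\bibitem{Fr} G. A. Freiman, Groups and the inverse problems of additive number theory (in Russian), in: Number-Theoretic Studies in the Markov Spectrum and in the Structural Theory of Set Addition, Kalinin. Gos. Univ., 1973, pp. 175--183.

\bibitem{F1} Z. F\"uredi, Graphs without quadrilaterals, J. Combin. Theory Ser. B 34 (1983) 187--190.

\bibitem{F2} Z. F\"uredi, On the number of edges of quadrilateral-free graphs, J. Combin. Theory Ser. B 68 (1996) 1--6.

\bibitem{FS} Z. F\"uredi, M. Simonovits, The history of degenerate (bipartite) extremal graph problems, arXiv:1306.5167.

\bibitem{HMY} J. He, J. Ma, T. Yang, Some exact results on 4-cycles: stability and supersaturation, arXiv:1912.00986.

\bibitem{MY} J. Ma, T. Yang, Upper bounds on the extremal number of the 4-cycle, arXiv:2107.11601.

\bibitem{R} I. Reiman, \"Uber ein Problem von K. Zarankiewicz, Acta Math. Acad. Sci. Hungar. 9 (1958) 269--273.

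\bibitem{TT} M. Tait, C. Timmons, Small dense subgraphs of polarity graphs and the extremal number for the 4-cycle, arXiv:1502.02722.

\bibitem{EEW} A solution to the Erd\H{o}s--Evans--Welsh problem, arXiv:2612.09330.

\end{thebibliography}

\end{document}
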